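# Perfect cloaking of an obstacle in water waves by near-surface rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering of linear water waves by fixed rigid bodies is considered in a three-dimensional sea of finite depth. We prove that perfect cloaking is possible. For any finite set of frequencies, an axisymmetric obstacle without trapped modes at these frequencies can be surrounded by submerged rings of arbitrarily small total volume so that no plane wave, whatever its direction, is scattered at any of them. More generally, all phase shifts can be prescribed, subject to a decay condition. Each ring carries a thin layer of water whose depth is tuned to one partial wave. Infinitely many rings are used, and we prove that this is necessary: a finite system of Lipschitz bodies is never invisible.

## 1 Introduction

### 1.1 Statement of the problem.

Let $x=(y,z)\in\mathbb R^2\times\mathbb R$, let $(r,\theta)$ be the polar coordinates of $y$, and let $\Pi^\flat=\{-H<z<0\}$. A *water domain* is a connected open set $\Pi\subset\{z<0\}$ which coincides with $\Pi^\flat$ outside a bounded set. Its free surface is $\Lambda=\partial\Pi\cap\{z=0\}$. The velocity potential of a motion with frequency $\sqrt{g\lambda}$ satisfies (see [8])
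$$\Delta\Phi=0\ \text{ in }\Pi,\qquad \partial_z\Phi=\lambda\Phi\ \text{ on }\Lambda,\qquad \partial_n\Phi=0\ \text{ on }\partial\Pi\setminus\Lambda. \tag{1.1}$$
For $\Xi\subset\{z<0\}$ we put
$$Q_\Xi(\Phi,\Psi)=\int_\Xi\nabla\Phi\cdot\nabla\overline\Psi\,dx-\lambda\int_{\partial\Xi\cap\{z=0\}}\Phi\overline\Psi\,dy,\qquad Q=Q_\Pi .$$
A function has *finite energy* if it belongs to $H^1(\Pi)$ and its trace belongs to $L^2(\Lambda)$.

Let $k>0$ solve $k\tanh kH=\lambda$, and let $Z(z)$ be $\cosh k(z+H)$ normalized in $L^2(-H,0)$. For large $r$ we write $\Phi=\Phi_Z(y)Z(z)+\Phi^\perp$, where $\Phi^\perp(y,\cdot)$ is orthogonal to $Z$, and call $\Phi_Z$ the *wave part*. A *solution* of (1.1) is a function $\Phi$ with the following properties: it has finite energy on bounded sets, $\Phi^\perp$ has finite energy at infinity, and $Q(\Phi,\Psi)=0$ for all $\Psi$ of finite energy and bounded support. Then $(\Delta_y+k^2)\Phi_Z=0$ for large $r$. A *trapped mode* is a non-zero solution with zero wave part.

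The *incident waves* are
$$\psi=Z(z)\sum_{m\in\mathbb Z}a_mJ_{|m|}(kr)e^{im\theta},\qquad |a_m|\le C^{|m|+1}. \tag{1.2}$$
They include all plane waves. The *scattering problem* asks for a solution such that $(\Phi-\psi)_Z$ obeys the Sommerfeld condition. The wave $\psi$ is *not scattered* if some solution has $(\Phi-\psi)_Z=0$ for large $r$; in this case $\Phi-\psi$ decays exponentially. A structure is *invisible* at $\lambda$ if no incident wave is scattered.

For an axisymmetric domain the scattering is described by the *phase shifts* $\delta_m\in\mathbb R$, $m\ge0$. The wave part of a solution proportional to $e^{\pm im\theta}$ is a multiple of $B_m(r)e^{\pm im\theta}$, where
$$B_m(r)=\cos\delta_m\,J_m(kr)-\sin\delta_m\,Y_m(kr). \tag{1.3}$$

### 1.2 The cloaking problem.

Porter and Newman [12] optimized the seabed around a vertical circular cylinder and made the computed scattered energy very small. Newman [11] surrounded a cylinder by other bodies and reached values indistinguishable from zero within numerical accuracy. These papers raised the question whether *perfect* cloaking exists. McIver [9] excluded transparency for certain classes of structures. Cloaks based on coordinate transformations [5, 13] concern approximate models. As far as we know, neither an exact example nor a general obstruction has been found for problem (1.1).

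Exact results are available in two-dimensional channels, where only finitely many scattering coefficients have to be controlled. See [2] for bottom topographies, and [4] for acoustic waveguides with tuned thin resonators. The latter paper is the closest to ours in method. Cancelling partial waves one by one is familiar in electromagnetism [1]. In the open sea infinitely many coefficients must vanish together, and the total field must keep locally finite energy.

Our starting point is an observation of Cardone, Durante and Nazarov [3] (see also [10]). A layer of water of small depth $h$ over a submerged body has eigenvalues close to $h\mu$, where $\mu$ runs over the spectrum of a planar problem. Its eigenfunctions, extended to the whole water domain, serve as trial functions in a symmetry subspace. In [3] this produces many trapped modes in a canal. We use it to place a resonance at a prescribed frequency inside an arbitrarily slender ring. The proof has four ingredients:

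- separation of the partial waves by rotational symmetry;
- asymptotics of eigenvalues in thin annular layers;
- reduction, uniform in $m$, of each partial problem to a $3\times3$ matrix;
- a fixed point argument for the infinite sequence of depths.

Two rings serve each partial wave at each frequency. The first cancels the scattering by everything else. A resonator with a short tuning range cannot produce an arbitrarily small effect, so the second ring keeps the quantity to be cancelled away from zero.

### 1.3 Preliminary description of results.

The main result is proved in Section 3.5.

**Theorem 1.** *Let $\Pi^0$ be an axisymmetric Lipschitz water domain which coincides with $\Pi^\flat$ for $r>R_0$. Let $\mathcal L\subset(0,\infty)$ be a finite set such that $\Pi^0$ has no trapped modes for $\lambda\in\mathcal L$. Let real numbers $\delta_m(\lambda)$ satisfy*
$$|\delta_m(\lambda)|\le c_0^{m+1}(m!)^{-2},\qquad m\ge0,\ \lambda\in\mathcal L, \tag{1.4}$$
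*with some $c_0$, and let $R_0<R'<R''$ and $d>0$.*

*Then there are disjoint compact axisymmetric rings $\Theta_1,\Theta_2,\dots$ with polygonal cross-sections and the following properties. They lie in $\{R'<r<R'',\ -d<z<0\}$, have total volume less than $d$, and accumulate only at one circle on the free surface. In $\Pi=\Pi^0\setminus\bigcup\Theta_j$ the scattering problem has a unique solution for every $\lambda\in\mathcal L$ and every incident wave, and the phase shifts are $\delta_m(\lambda)$.*

*In particular, the choice $\delta_m(\lambda)=0$ gives a structure invisible at all $\lambda\in\mathcal L$.*

A circular cylinder extending from the bottom to the surface has no trapped modes, by separation of variables. Hence the cylinder of [12], with anything placed inside it, can be cloaked perfectly. Moreover, the phase shifts of every domain such as $\Pi^0$ satisfy (1.4) (Remark 6). Any such obstacle can therefore be disguised as any other.

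The domain $\Pi$ fails to be Lipschitz along one circle. The next theorem, proved in Section 3.6, shows that some irregularity is unavoidable.

**Theorem 2.** *Let $\Pi$ be a Lipschitz water domain and $\lambda>0$.*

1. *Let $\Pi\subset\Pi^\flat$, let $\Theta=\Pi^\flat\setminus\overline\Pi$ be non-empty, and let $\Theta\cap\{z>-\eta\}$ be Lipschitz or empty for some $\eta>0$. Then the incident waves which are not scattered form a finite-dimensional space.*
2. *Let $\Pi$ be axisymmetric and given for $r>a$ by $-D(r)<z<0$, where $a>0$ and $D>0$ is Lipschitz. Suppose that on $(a,\infty)$ the function $D-H$ neither changes sign nor vanishes identically. Then $ZJ_m(kr)e^{im\theta}$ is scattered for all large $m$.*

Part 1 needs no symmetry. The two parts together show that a vertical circular cylinder cannot be cloaked perfectly by an axisymmetric bed of positive depth with a continuous, piecewise analytic profile.

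## 2 Asymptotics of eigenvalues in the thin layers

### 2.1 The rings.

Take $R$ and $0<\rho<\min\{d,H\}$ such that $[R-\rho,R]\subset(R',R'')$ and
$$\tfrac{16}{3}r^2\lambda'(\lambda'-\lambda)\notin\mathbb Z\quad\text{for } r\in[R-\rho,R]\text{ and distinct }\lambda,\lambda'\in\mathcal L. \tag{2.1}$$
This holds if $R$ avoids a discrete set and $\rho$ is small. One more restriction on $R$ and $\rho$ appears in Lemma 5.

We assign two rings to each pair $(m,\lambda)$ with $m\ge0$, $\lambda\in\mathcal L$. They are numbered $j=1,2,\dots$ in order of increasing $m$, and $(m_j,\lambda_j)$ is the pair of the $j$th ring. Thus $j\asymp m_j+1$. With a small $\varepsilon>0$, put
$$r_j=R-\frac{\rho}{2j},\qquad (\varepsilon/j)^{24}\le w_j\le2(\varepsilon/j)^{24},\qquad r_j^\pm=r_j\pm\frac{w_j}2 .$$
In the $(r,z)$-plane we define a box, a thin layer of depth $h_j\asymp w_j^2$, and two films:
$$\begin{aligned}
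\Sigma_j&=\{|r-r_j|\le w_j/2+w_j^{10},\ -w_j\le z<0\},\\
\Omega_j&=\{r_j^-<r<r_j^+,\ -h_j<z<0\},\\
\Gamma_j^\pm&=\{0\le\pm(r-r_j^\pm)\le w_j^{10},\ -w_j^{15}<z<0\}.
\end{aligned}$$
Let $\Gamma_j=\Gamma_j^+\cup\Gamma_j^-$. The ring $\Theta_j$ has the cross-section $\Sigma_j\setminus(\Omega_j\cup\Gamma_j)$. It is a shallow circular tray whose rims lie just under the surface. For small $\varepsilon$ the geometrical claims of Theorem 1 hold.

Unless stated otherwise, constants do not depend on $\varepsilon$, $j$, $m$ or the depths, and $\varepsilon$ is sufficiently small.

We consider potentials $v(r,z)e^{im\theta}$ with real $v$, identify axisymmetric sets with their cross-sections, and drop the factor $2\pi$ in $Q$. The norm is
$$\|v;\Xi\|^2=\int_\Xi\big(|\nabla v|^2+(1+m^2r^{-2})v^2\big)\,r\,dr\,dz+\int_{\partial\Xi\cap\{z=0\}}v^2\,r\,dr .$$
The set $\Xi$ is omitted when it is the whole water domain.

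### 2.2 Spectrum of a layer.

Fix $j$ and write $w=w_j$, $h=h_j$. Let $\mu_{m,0}<\mu_{m,1}<\dots$ be the Neumann eigenvalues of $-r^{-1}\partial_r r\partial_r+m^2r^{-2}$ on $(r_j^-,r_j^+)$. The eigenfunctions $\varphi_{m,n}$ are normalized in $L^2(r\,dr)$. With its side walls closed, $\Omega_j$ has the sloshing eigenvalues and eigenfunctions
$$\alpha_{m,n}(h)=\sqrt\mu\tanh(h\sqrt\mu),\qquad e_{m,n}=\varphi_{m,n}(r)\frac{\cosh\sqrt\mu(z+h)}{\cosh\sqrt\mu h},\qquad\mu=\mu_{m,n}. \tag{2.2}$$

Suppose that $n$ and $mw$ are bounded. After rescaling to the unit interval, the operator differs from $-\partial^2+(mw/r_j)^2$ by terms with coefficients $O(w)$. Hence $\varphi_{m,n}$ is the normalized function $\cos(n\pi(r-r_j^-)/w)$ up to a uniform error $O(w^{1/2})$.

For $m=0$ and $n\ge1$, the function $r^{1/2}\varphi_{0,n}'$ is a Dirichlet eigenfunction of $-\partial_r^2+3/(4r^2)$. Therefore
$$\mu_{0,0}=0,\qquad\mu_{0,n}=(n\pi/w)^2+3/(4r_j^2)+O(w). \tag{2.3}$$
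The potential $V=m^2(r^{-2}-r_j^{-2})$ is $O(m^2w)$, while the gaps in (2.3) are at least $cw^{-2}$. The mean of $V$ against $\varphi_{0,n}^2r\,dr$ is $O(m^2w^2)$, because its leading term is odd about $r_j$. The second-order correction is $O(m^4w^4)$. Thus
$$\mu_{m,n}=\mu_{0,n}+m^2r_j^{-2}+O(m^2w^2). \tag{2.4}$$

Define $h_j^0\asymp w_j^2$ by $\alpha_{m_j,2}(h_j^0)=\lambda_j$, and put $I_j=[h_j^0(1-w_j^3),h_j^0(1+w_j^3)]$.

**Lemma 3.** *The widths $w_j$ can be chosen so that:*

1. *$\alpha_{m_j,2}$ increases on $I_j$ and its range contains $[\lambda_j-cw_j^3,\lambda_j+cw_j^3]$;*
2. *$|\alpha_{m,n}(h_j)-\lambda|\ge cw_j^2$ for $h_j\in I_j$, $\lambda\in\mathcal L$ and $(m,n,\lambda)\ne(m_j,2,\lambda_j)$.*

**Proof.** For $\mu\le Cw^{-2}$ we have $\partial_\mu\alpha\asymp h$ and $h\partial_h\alpha\asymp\alpha$. This gives part 1. It also reduces part 2 to the inequality $|\mu(\lambda)-\mu_{m,n}|\ge c$, where $\mu(\lambda)$ solves $\sqrt\mu\tanh(h_j^0\sqrt\mu)=\lambda$. Only bounded $n$ and $mw$ need attention, since otherwise $\mu_{m,n}>2\mu(\lambda)$.

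Expanding the tanh gives $\mu(\lambda)=\lambda/h_j^0+\lambda^2/3+O(w^2)$. Hence
$$\mu(\lambda)=\frac{\lambda}{\lambda_j}\mu_{m_j,2}+\frac{\lambda(\lambda-\lambda_j)}3+O(w^2).$$
Put $\gamma=4\lambda/\lambda_j-n^2$ and $X=\pi r_j/w$. By (2.3) and (2.4),
$$r_j^2(\mu(\lambda)-\mu_{m,n})=\gamma X^2-m^2+O(j^2). \tag{2.5}$$
Here $\gamma$ takes finitely many values and $X\gg j^2$. The case $\gamma<0$ is clear.

We choose $w$ so that $\operatorname{dist}(\sqrt\gamma X,\mathbb Z)\ge c$ for all positive values of $\gamma$. This excludes only a fraction $O(c)$ of the available interval for $X$. For $\gamma>0$, the modulus of (2.5) is then at least $c'X$.

Let $\gamma=0$. If $\lambda=\lambda_j$, then $n=2$ and $m\ne m_j$, and the max-min principle gives $|\mu_{m,2}-\mu_{m_j,2}|\ge R^{-2}$. If $\lambda\ne\lambda_j$, we may assume $m\le Cj$ by (2.5). The left-hand side of (2.5) then equals
$$\Big[\tfrac{n^2}4\big(m_j^2+\tfrac34\big)-m^2-\tfrac34\Big]+\tfrac13r_j^2\lambda(\lambda-\lambda_j)+O(w).$$
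The bracket belongs to $\frac1{16}\mathbb Z$, so (2.1) completes the proof. ∎

### 2.3 Extension of the eigenfunctions.

The widths are now fixed and $h_j\in I_j$. For a given pair $(m,\lambda)$, call $e_{m,n}$ a *low mode* of the $j$th ring if $\alpha_{m,n}(h_j^0)\le2\lambda+1$. For low modes, $n$ and $mw_j$ are bounded.

Let $s=|r-r_j^\pm|/w_j^{10}\in[0,1]$ on $\Gamma_j^\pm$. We extend a low mode $e$ to $\Gamma_j^\pm$ as $(1-s)e(r_j^\pm,z)$, and by zero outside the box. Then $\|e\|\le C$. Denote by $\langle v\rangle_0^\pm$ and $\langle v\rangle_1^\pm$ the means of $v$ over the ends $s=0$ and $s=1$ of $\Gamma_j^\pm$.

**Lemma 4.** *Let $v$ have finite energy in $\Pi$, and let $w=w_j$. Then*
$$|\langle v\rangle_0^\pm|+|\langle v\rangle_1^\pm|\le Cw^{-1/2}\|v\|,\qquad\int_{\partial\Gamma_j\cap\{z=0\}}v^2\,dr\le Cw^5\|v\|^2. \tag{2.6}$$
*For a low mode $e$ with eigenvalue $\alpha$ and surface trace $\varphi$,*
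$$Q(e,v)=(\alpha-\lambda)c_e(v)+F(e,v),\qquad c_e(v)=\int_{r_j^-}^{r_j^+}\varphi(r)v(r,0)\,r\,dr, \tag{2.7}$$
*where $F=Q_{\Gamma_j}$ satisfies*
$$F(e,v)=w^5\sum_\pm r_j^\pm\varphi(r_j^\pm)\big(\langle v\rangle_0^\pm-\langle v\rangle_1^\pm\big)+O\big(w^{9/2}\|v;\Gamma_j\|\big). \tag{2.8}$$
*In particular, $|F(e,v)|\le Cw^4\|v\|$.*

**Proof.** Each end of a film lies at an upper corner of a rectangle of water with width $w$ and depth $h_j$. Compare means over dyadic squares at this corner by the Poincaré and trace inequalities. This shows that the mean over the end differs from the mean over the corner square of side $h_j$ by at most $C|\ln w|\,\|v\|$.

A chain of $O(w^{-1})$ such squares covers the rectangle. By the same inequalities and the Schwarz inequality, the mean over the corner square differs from the mean over the top of the rectangle by at most $Cw^{-1/2}\|v\|$. The last mean obeys the same bound. This proves the first estimate in (2.6).

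In a film of length $\ell=w^{10}$ and thickness $t=w^{15}$, the vertical mean of $v$ varies by at most $(\ell/t)^{1/2}\|\nabla v\|_{L^2}$. The integral of $v^2$ over its top is therefore at most
$$C\ell|\langle v\rangle_1^\pm|^2+C(\ell^2/t+t)\|v\|^2 .$$
This gives the second estimate.

Formula (2.7) is Green's formula in $\Omega_j$. In $\Gamma_j^\pm$ we have
$$r\partial_re=\mp\ell^{-1}\varphi(r_j^\pm)\big(r_j^\pm+O(\ell)\big),\qquad |e|+|\partial_ze|\le Cw^{-1/2}.$$
The leading part of $\int r\,\partial_re\,\partial_rv$ is the sum in (2.8). Since $m\le C/w$, the remaining volume terms are $O(w^{-3/2}(t\ell)^{1/2}\|v;\Gamma_j\|)$. The surface term is $O(w^{-1/2}\ell^{1/2}\|v;\Gamma_j\|)$. ∎

## 3 The scattering problems

### 3.1 Variational formulation.

Fix $(m,\lambda)$, and let $B_m$ be the function (1.3) with the prescribed phase shift. Take $R_*>R''$ with $B_m(R_*)\ne0$.

Let $\mathcal H$ consist of the functions of finite energy in $\Pi$ whose wave part vanishes for $r\ge R_*$. Let $\zeta=\chi(r)Z(z)$ for $r<R_*$ and $\zeta=0$ for $r>R_*$, where $\chi$ is smooth, vanishes for $r\le R''$ and equals $1$ near $R_*$. Put $\mathcal H^+=\mathcal H\oplus\mathbb R\zeta$, and let $A(U)$ be the coefficient of $\zeta$ in $U$. On $\mathcal H^+$, norms and forms are computed separately for $r<R_*$ and $r>R_*$. Define
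$$q(U,V)=Q(U,V)-R_*\frac{B_m'(R_*)}{B_m(R_*)}A(U)A(V).$$
The same objects for $\Pi^0$ are denoted by $\mathcal H^0$ and $q^0$.

The form $\int_{-H}^0v_z^2\,dz-\lambda v(0)^2$ has the eigenvalue $-k^2$, with eigenfunction $Z$, and all its other eigenvalues are positive. Consequently, in the flat part of the sea, wave parts are $Q$-orthogonal to functions orthogonal to $Z$, and $Q$ is coercive on the latter.

Let $\Phi$ have the wave part $f(r)$, a solution of Bessel's equation for $r>R_*$. Let $U\in\mathcal H^+$ be obtained by deleting $fZ$ for $r>R_*$. Integration by parts over $r>R_*$ shows that $\Phi e^{im\theta}$ solves (1.1) exactly when
$$Q(U,V)=R_*f'(R_*)A(V),\qquad V\in\mathcal H^+ .$$
We draw two conclusions.

**(A)** By the symmetry of $Q$, the wave parts of any two solutions with the same $m$ have zero Wronskian.

**(B)** Solutions whose wave part is a multiple of $B_m$ correspond one-to-one to elements of the kernel of $q$ on $\mathcal H^+$.

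### 3.2 The obstacle without rings.

**Lemma 5.** *The numbers $R_*$, $R$, $\rho$ can be chosen so that (2.1) holds and, for all $m\ge0$ and $\lambda\in\mathcal L$:*

1. *$B_m(R_*)\ne0$ and $|B_m'(R_*)/B_m(R_*)|\le C(m+1)$;*
2. *the operator of the form $q^0$ on $\mathcal H^0$ has an inverse of norm at most $C$;*
3. *the function $u^0\in\zeta+\mathcal H^0$ which is $q^0$-orthogonal to $\mathcal H^0$ satisfies $\|u^0\|\le C(m+1)$ and*
$$|u^0|\asymp(r/R_*)^m,\quad|\nabla u^0|\le C(m+1)(r/R_*)^m\quad\text{for }R-\rho\le r\le R,\ -\rho\le z\le0. \tag{3.1}$$

**Proof.** As $m\to\infty$, uniformly for $t$ in compact subsets of $(0,\infty)$,
$$J_m(t)\sim\frac{(t/2)^m}{m!},\qquad Y_m(t)\sim-\frac{(m-1)!}{\pi(t/2)^m}, \tag{3.2}$$
and the logarithmic derivatives are $O(m)$. By (1.4), part 1 holds for large $m$ once $(kR_*/2)^2>2c_0$.

Since $\Pi^0$ has no trapped modes, (A) shows that its solutions with given $(m,\lambda)$ form a space of dimension at most one. We choose $R_*$ outside the countable set of zeros of the wave parts of the non-zero solutions and of the functions $B_m$. This gives part 1. It also makes $q^0$ injective on $\mathcal H^0$, because an element of the kernel extends to a solution whose wave part vanishes at $R_*$.

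The trace inequality yields
$$q^0(v,v)\ge c\|v\|^2-C\int_{r<R_*}v^2\,r\,dr\,dz .$$
Thus the operator is Fredholm of index zero. The last integral does not exceed $R_*^2m^{-2}\|v\|^2$, so the form is uniformly coercive for large $m$. Part 2 and the bound on $\|u^0\|$ follow.

Take $R_1\in(R_0,R')$ and a cut-off $\chi_0(r)$ which vanishes for $r\le R_0$ and equals $1$ for $r\ge R_1$. For large $m$ write
$$u^0=\mathbf 1_{r<R_*}\,\chi_0Z\,\frac{J_m(kr)}{J_m(kR_*)}+v^0,\qquad v^0\in\mathcal H^0. \tag{3.3}$$
The discrepancy of the first term is supported in $r\le R_1$, whence $\|v^0\|\le Cm(R_1/R_*)^m$. Local elliptic estimates for $v^0e^{im\theta}$ give the same bound in $C^1$ on $\{R'\le r\le R''\}$. Together with (3.2), this proves the estimates (3.1) on that whole set for $m\ge m_0$.

For each of the finitely many remaining pairs $(m,\lambda)$, the zeros of $u^0(r,0)$ are nowhere dense in $(R',R'')$. Otherwise both Cauchy data would vanish on an interval, and unique continuation would contradict $A(u^0)=1$. We take $R$ outside these zeros and the discrete set excluded by (2.1), and then take $\rho$ small. ∎

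**Remark 6.** The phase shifts $\delta_m^0\in(-\pi/2,\pi/2]$ of $\Pi^0$ itself satisfy (1.4). Indeed, let $J_*$ and $Y_*$ be the values of $J_m$ and $Y_m$ at $kR_*$. On $(R_1,R_*)$ the wave part of $v^0$ is $b\,(Y_m(kr)-J_m(kr)Y_*/J_*)$. Its value at $R_1$ tends to zero as $m\to\infty$, so $bY_*\to0$. Then (3.3) gives $|\tan\delta_m^0|\le|J_*/Y_*|$ for large $m$, and (3.2) applies.

### 3.3 The non-resonant part of the problem.

Let
$$\mathcal H_0=\{v\in\mathcal H:\ c_e(v)=0\text{ for all low modes of all rings}\}.$$
Every $v\in\mathcal H$ has a unique expansion $v=v_0+\sum c_e(v)e$ with $v_0\in\mathcal H_0$, and $\|v\|^2\asymp\|v_0\|^2+\sum c_e(v)^2$.

Call $\Pi'=\Pi^0\setminus\bigcup\Sigma_j$ the *outer sea*. The boxes have uniformly bounded aspect ratios and disjoint collars of widths $w_j$. To extend a function into a box, subtract its mean over the collar, extend by reflections and a cut-off, and add the mean back. By scaling and the Poincaré inequality, this gives an extension operator $E$ from $\Pi'$ to $\Pi^0$. It is uniformly bounded both in $L^2$ and in the Dirichlet seminorm. In particular, $\|Ev\|\le C\|v;\Pi'\|$ for all $m$.

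**Lemma 7.** *The operator of the form $q$ on $\mathcal H_0$ has an inverse of norm at most $C$.*

**Proof.** Let $v\in\mathcal H_0$. In $\Omega_j$ only eigenvalues $\alpha\ge2\lambda$ remain, so $Q_{\Omega_j}(v,v)\ge c\|v;\Omega_j\|^2$. By (2.6), the surface terms of all films add up to at most $C\sum w_j^5\|v\|^2$. In the outer sea we apply the trace inequality to $Ev$. Altogether,
$$q(v,v)\ge c\|v\|^2-C\int_{\Pi'\cap\{r<R_*\}}v^2\,r\,dr\,dz. \tag{3.4}$$
This settles all large $m$.

Suppose that the assertion fails for one of the remaining pairs $(m,\lambda)$. Then there are $\varepsilon\to0$ and $v_\varepsilon\in\mathcal H_0$ with $\|v_\varepsilon\|=1$ such that the functionals $q(v_\varepsilon,\cdot)$ on $\mathcal H_0$ tend to zero in norm. Along a subsequence, $Ev_\varepsilon\rightharpoonup v$ in $\mathcal H^0$.

The points $(r_j,0)$ and $(R,0)$ form a countable compact set, which has zero capacity in the plane. Functions vanishing near this set are therefore dense in $\mathcal H^0$. For small $\varepsilon$ each of them vanishes on all boxes and so belongs to $\mathcal H_0$. Hence $q^0(v,\cdot)=0$, and $v=0$ by Lemma 5. The integral in (3.4) then tends to zero by compactness, which contradicts $\|v_\varepsilon\|=1$. ∎

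Let $e_1,e_2$ be the modes $e_{m,2}$ of the two rings assigned to $(m,\lambda)$. All other low modes are called *non-resonant*. Put
$$\mathcal H_1=\{v\in\mathcal H:\ c_{e_1}(v)=c_{e_2}(v)=0\},$$
and let $w_e$ denote the width of the ring that carries $e$.

**Lemma 8.** *Let a continuous functional $f$ on $\mathcal H_1$ satisfy*
$$|f(v)|\le N\|v\|\ \text{ on }\mathcal H_0,\qquad\sum_{e\text{ non-resonant}}w_e^{-4}f(e)^2\le N^2 .$$
*Then there is a unique $v\in\mathcal H_1$ with $q(v,\cdot)=f$ on $\mathcal H_1$, and $\|v\|\le CN$.*

**Proof.** Write $v=v_0+\sum c_ee$. By (2.7), the problem is the system
$$q(v_0,\cdot)+\sum c_eF(e,\cdot)=f\ \text{ on }\mathcal H_0,\qquad c_e+\frac{F(e,v)}{\alpha_e-\lambda}=\frac{f(e)}{\alpha_e-\lambda}$$
in $\mathcal H_0\times\ell^2$. By Lemmas 3 and 4, the terms containing $F$ form an operator of norm $O(\sum w_j^2)$, and the right-hand side has norm $O(N)$. Without these terms the system is uniformly invertible by Lemma 7. ∎

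### 3.4 Reduction to a matrix.

From now on we put
$$w=\big(\varepsilon/(m+1)\big)^{24},\qquad P=(R/R_*)^m,\qquad P_j=\sup_{\Sigma_j}(r/R_*)^m\le Pe^{-cm/j}.$$
The two resonant rings have widths comparable to $w$, and $(r/R_*)^m\asymp P$ on their boxes. Since $\sum_jj^{-18}e^{-cm/j}\le C(m+1)^{-17}$, we have
$$(m+1)\sum_jP_jw_j^{3/4}\le Cw^{2/3}P. \tag{3.5}$$
We construct three functions which are $q$-orthogonal to $\mathcal H_1$.

Let $\tilde u$ be equal to $u^0$ in the outer sea, to $su^0$ in the films, and to zero in the layers $\Omega_j$. By (3.1),
$$\|\tilde u;\Gamma_j\|\le C(m+1)P_jw_j^{5/2}.$$
For $v\in\mathcal H$, the equality $q^0(u^0,Ev)=0$ gives
$$q(\tilde u,v)=\sum_j\big(Q_{\Gamma_j}(\tilde u,v)-Q_{\Sigma_j}(u^0,Ev)\big).$$
The volume part of $Q_{\Sigma_j}(u^0,Ev)$ is $O((m+1)P_jw_j\|v\|)$. Its surface part is $O(P_jw_j^{3/4}\|v\|)$, because the trace of $Ev$ is bounded in $L^4(R-\rho,R)$. By (3.5),
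$$|q(\tilde u,v)|\le Cw^{2/3}P\|v\|. \tag{3.6}$$
For a low mode of the $j$th ring, (2.8) gives the better bound $|q(\tilde u,e)|\le C(m+1)P_jw_j^{9/2}$. Lemma 8 therefore yields a function
$$u=\tilde u+v,\qquad v\in\mathcal H_1,\quad\|v\|\le Cw^{2/3}P,$$
which is $q$-orthogonal to $\mathcal H_1$.

Next, let $i=1,2$. On the span of the non-resonant modes of the ring carrying $e_i$, the matrix of $q$ has an inverse of norm $O(w^{-2})$. Also $q(e_i,e)=O(w^4)$ for each of these modes. Adding to $e_i$ a combination of them with coefficients $O(w^2)$, we obtain a function $e_i'$ which is $q$-orthogonal to all non-resonant modes. By Lemma 4,
$$|q(e_i',v)|\le Cw^4\|v\|,\qquad v\in\mathcal H_1. \tag{3.7}$$
Lemma 8 gives functions $u_i=e_i'+v_i$, with $v_i\in\mathcal H_1$ and $\|v_i\|\le Cw^4$, which are $q$-orthogonal to $\mathcal H_1$.

Now $\mathcal H^+=\mathcal H_1\oplus\operatorname{span}\{u,u_1,u_2\}$, and $q$ is injective on $\mathcal H_1$. Hence the kernel of $q$ consists of the functions $Au+c_1u_1+c_2u_2$ such that
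$$\begin{pmatrix}T&\beta_1&\beta_2\\ \beta_1&M_{11}&M_{12}\\ \beta_2&M_{12}&M_{22}\end{pmatrix}\begin{pmatrix}A\\c_1\\c_2\end{pmatrix}=0, \tag{3.8}$$
where $T=q(u,u)$, $\beta_i=q(u_i,u)$ and $M_{il}=q(u_i,u_l)$.

**Lemma 9.** *The number $\tilde T=q(\tilde u,\tilde u)$ does not depend on the depths, and $|\tilde T|\le C(m+1)^2$. Moreover,*
$$|T-\tilde T|\le Cw^{4/3}P^2,\qquad|\beta_i|\asymp w^{9/2}P,\qquad|M_{12}|\le Cw^8,\qquad M_{ii}=\alpha_{e_i}-\lambda+O(w^4).$$
*All entries in (3.8) are continuous functions of $\mathbf h=(h_j)\in\prod I_j$ in the product topology.*

**Proof.** The function $\tilde u$ vanishes in the layers, so $\tilde T$ is independent of $\mathbf h$. Its bound follows from Lemma 5. The difference $T-\tilde T=q(\tilde u,v)$ is estimated by (3.6).

We have $\beta_i=F(e_i',\tilde u)+q(e_i',v)$. The last term is $O(w^{14/3}P)$ by (3.7). Apply (2.8) to $F(e_i,\tilde u)$. The means $\langle\tilde u\rangle_0^\pm$ vanish. By (3.1), the two means $\langle\tilde u\rangle_1^\pm$ have one sign and modulus comparable to $P$. The two end values of $\varphi_{m,2}$ have one sign and modulus comparable to $w^{-1/2}$. So the main term has modulus comparable to $w^{9/2}P$. The remainder in (2.8) and the contribution of $e_i'-e_i$ are $O(w^{13/2}P)$.

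The supports of $e_1'$ and $e_2'$ are disjoint, so $M_{12}=q(e_1',v_2)=O(w^8)$. The formula for $M_{ii}=q(e_i',e_i)+q(e_i',v_i)$ follows from (2.7) and (3.7).

To compare different $\mathbf h$, stretch the part $z<-w_j^{15}$ of each layer vertically. This identifies the spaces $\mathcal H_1$. Since $|I_j|/h_j^0\to0$, convergence in the product topology implies uniform convergence of the stretching factors. Hence the forms converge in norm, and so do the functions $e_i'$. The bounded solutions $v$ and $v_i$ converge weakly, by the uniqueness in Lemma 8. This suffices to pass to the limit in the expressions above. ∎

### 3.5 Choice of the depths.

For each pair $(m,\lambda)$ put $\sigma=\pm w^{7/6}P^2$, with the sign of $\tilde T$ (plus if $\tilde T=0$). This number does not depend on $\mathbf h$. Define
$$T'=T+\sigma,\qquad\beta'=\beta_1+\sigma M_{12}/\beta_2 .$$
By Lemma 9, $|T-\tilde T|\le Cw^{1/6}|\sigma|$ and $|\beta'-\beta_1|\le Cw^{1/6}|\beta_1|$. Therefore, for all $\mathbf h$,
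$$|T'|\ge|\sigma|/2,\qquad|\beta'|\asymp w^{9/2}P. \tag{3.9}$$
We require that, for every pair $(m,\lambda)$,
$$M_{22}=-\frac{\beta_2^2}{\sigma},\qquad M_{11}=\frac{\beta'^2}{T'}-\frac{\sigma M_{12}^2}{\beta_2^2}. \tag{3.10}$$

The right-hand sides are continuous in $\mathbf h$ and are $O(w^7)$. There is one equation for each ring. By Lemma 9, the equation for the $j$th ring has the form
$$\alpha_{m_j,2}(h_j)=\lambda_j+g_j(\mathbf h),\qquad g_j\text{ continuous},\quad|g_j|\le Cw_j^4 .$$
We now fix $\varepsilon$ so small that all previous estimates hold and $Cw_j^4\le cw_j^3$ for all $j$. By Lemma 3, the map
$$\mathbf h\mapsto\big(\alpha_{m_j,2}^{-1}(\lambda_j+g_j(\mathbf h))\big)_{j\ge1}$$
sends the compact convex set $\prod I_j$ continuously into itself. The Schauder–Tychonoff theorem provides a fixed point, and this point defines the rings.

Under (3.10), elimination of $c_2$ from (3.8) leaves
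$$T'A+\beta'c_1=0,\qquad\beta'A+(\beta'^2/T')c_1=0 .$$
These equations are proportional, and $\beta'\ne0$. Thus the kernel of $q$ is one-dimensional. It is spanned by the function $U_m$ with
$$A=1,\qquad c_1=-T'/\beta',\qquad c_2=-(\beta_2+M_{12}c_1)/M_{22}.$$
Here $w^{-1}$ grows polynomially in $m$ and $P^{-1}$ exponentially. Lemma 9 and (3.9) therefore give $\|U_m\|\le C^{m+1}$, where constants may now depend on $\varepsilon$.

By (B), the function $B_m(R_*)U_m$ corresponds to a solution $\Phi_m$ with the wave part $B_m$. By (1.4) and (3.2), $B_m$ and $B_m'$ are $O(C^{m+1}/m!)$ on compact subintervals of $(0,\infty)$. Hence the norm of $\Phi_m$ on any bounded set, and the norm of $\Phi_m^\perp$ at infinity, are $O(C^{m+1}/m!)$.

For an incident wave (1.2), the series
$$\Phi=\sum_{m\in\mathbb Z}a_me^{i\delta_{|m|}}\Phi_{|m|}e^{im\theta}$$
therefore converges to a solution of (1.1), and
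$$(\Phi-\psi)_Z=\frac12\sum_{m\in\mathbb Z}a_m\big(e^{2i\delta_{|m|}}-1\big)H^{(1)}_{|m|}(kr)e^{im\theta}.$$
This is an outgoing wave with the prescribed phase shifts. It vanishes when all $\delta_m=0$.

Finally, by (A) and (B), the $m$th Fourier component of any solution is a multiple of $\Phi_{|m|}$. A non-zero multiple of the real function $B_{|m|}$ is not outgoing. Hence the solution of the scattering problem is unique. Theorem 1 is proved. ∎

### 3.6 Lipschitz obstacles.

We prove Theorem 2. Take $R_1$ so large that the sea is flat for $r>R_1-1$. Let $\chi(r)$ be a smooth function with bounded support which equals $1$ for $r\le R_1$. We write $Q(v)$ for $Q(v,v)$. The first part uses positivity up to a finite-dimensional subspace, an idea familiar from the monotonicity method for the Helmholtz equation [6].

*Part 1.* Let $\Phi=\psi+v$ be a solution with $v_Z=0$ for $r>R_1$. In that region $v$ is $Q$-orthogonal to all wave parts. Testing (1.1) with cut-offs of $v$, and with $\chi\psi$, we obtain
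$$Q(v)+Q(\chi\psi,v)=0,\qquad Q(v,\chi\psi)+Q(\psi,\chi\psi)=0. \tag{3.11}$$
Since $\psi$ solves the problem in $\Pi^\flat$, we have $Q(\psi,\chi\psi)=-Q_\Theta(\psi)$. Consequently
$$Q(v)+Q_\Theta(\psi)=0. \tag{3.12}$$

The region $r>R_1$ gives a non-negative contribution to $Q(v)$. On a bounded Lipschitz set the trace operator is compact. Hence the surface term of $Q$ is at most half of the Dirichlet integral on a subspace of finite codimension. Apply this to $v$ on $\Pi\cap\{r<R_1\}$ and to $\psi$ on $\Theta\cap\{z>-\eta\}$.

Under finitely many linear conditions on the pair $(\psi,v)$, identity (3.12) then forces $\nabla\psi=0$ in $\Theta$. By analyticity $\psi=0$. This proves part 1.

*Part 2.* Choose $a<a'<b<b'$ with $D\ne H$ on $[b,b']$. Let $G$ be the region between $z=-H$ and $z=-D(r)$ over $r>a$. Suppose that $\psi=ZJ_m(kr)e^{im\theta}$ is not scattered for arbitrarily large $m$, and let $\Phi$ be the corresponding solution. Put
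$$\Psi=\chi_1(r)\psi,\qquad v=\Phi-\Psi,\qquad\tau=mJ_m(ka'),$$
where $\chi_1$ is smooth, vanishes for $r\le a$ and equals $1$ for $r\ge a'$. By (3.2), $\tau=o(J_m(kb))$.

The function $\Psi$ solves the problem in $\Pi^\flat$ up to a discrepancy $O(\tau)$ supported in $a\le r\le a'$. Identities (3.11) hold with $\Psi$ in place of $\psi$, and they give
$$Q(v)=\pm Q_G(\Psi)+O(\tau^2), \tag{3.13}$$
with the sign of $D-H$.

Let $\|v\|'$ be the $H^1$-norm on $(\Pi\setminus\overline G)\cap\{r<R_1\}$. Since $|\nabla v|\ge m|v|/r$, the trace inequality near the free surface gives $Q_{\Pi\setminus\overline G}(v)\ge c\|v\|'^2$ for large $m$.

If $D\le H$, then (3.13) implies $Q_G(\Psi)=O(\tau^2)$. This is impossible, because $Q_G(\Psi)\ge cJ_m(kb)^2$.

If $D\ge H$, the first identity in (3.11) also gives $Q(v)=-Q_G(\Psi,v)+O(\tau\|v\|')$. Combining this with (3.13), we find
$$Q_{\Pi\setminus\overline G}(v)+Q_G(\Phi)=Q(v)+2\operatorname{Re}Q_G(\Psi,v)+Q_G(\Psi)=O(\tau^2+\tau\|v\|').$$
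Hence $\|v\|'$ and $\|\Phi\|_{H^1(G)}$ are $O(\tau)$. So the trace of $\psi=\Phi-v$ on $\{b<r<b',\ z=-H\}$ is $O(\tau)$ in $L^2$. But its norm is at least $cJ_m(kb)$. This contradiction proves Theorem 2. ∎

## 4 Concluding remarks

If only the rings with $m_j\le M$ are kept, the proof of Theorem 1 gives a Lipschitz structure with $\delta_0=\dots=\delta_M=0$ at every $\lambda\in\mathcal L$. The finite dimension in Theorem 2 can therefore be arbitrarily large. Since the higher phase shifts of a Lipschitz structure decay factorially, Theorem 2 is consistent with the very small scattered energies computed in [11, 12].

Theorem 1 also shows that far-field data for all directions at finitely many frequencies do not determine a rigid structure in water, or even reveal its presence. For the Helmholtz equation in free space, a zero far field forces the scattered field to vanish. In problem (1.1) the evanescent part $\Phi^\perp$ survives, and the construction relies on this.

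The absence of trapped modes in $\Pi^0$ is used only in Section 3.2. It holds, for example, for surface-piercing bodies which satisfy John's condition [7]. A non-axisymmetric obstacle is cloaked here only after it has been enclosed in an axisymmetric hull.

We have not treated infinite depth or a continuous band of frequencies. Theorem 2 does not exclude a smooth non-axisymmetric structure that fails to scatter one particular plane wave. It also does not cover non-axisymmetric depressions of the bed, or profiles which cross the level $z=-H$ infinitely often near their outer edge.
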